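\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\D{\mathbf{D}}\def\U{\mathbf{U}}
\def\F{\mathbf{F}}\def\I{\mathbf{I}}\def\OO{\mathbf{O}}\def\HH{\mathbf{H}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\Prob{\mathbb{P}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}\def\cF{\mathcal{F}}\def\cE{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{A Sharp Restricted Isometry Bound for\\ Modulated Unit-Norm Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Gan, Sun and Ling proved that the product of a unit-norm tight frame, a random diagonal matrix and a bounded matrix with $n$ orthonormal columns has the restricted isometry property (RIP) of order $s$ with $O(s\log^2s\log^2n)$ rows. We show that $O(s\log(n/s)+s\log s\log\log s)$ rows suffice under the same hypotheses, and that both terms are necessary for this class. The bound covers the random demodulator and partial random circulant matrices with an arbitrary sampling set. These models therefore need the same order of measurements as Gaussian matrices whenever $s\le n^{1/\log\log n}$, and at most a factor $\log\log s$ more than $s\log n$ in general.
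\end{abstract}

\section{Introduction}
Compressed sensing recovers a vector $x\in\C^n$ with at most $s$ nonzero entries from $m\ll n$ noisy measurements $\A x+w$. The restricted isometry property (RIP) of $\A$ makes the recovery uniform and stable. Gaussian matrices have this property with $m=O(s\log(en/s))$ rows, which is the optimal order \cite{FR}. Physical devices and fast algorithms, however, call for structured matrices.

Zhang, Gan, Sun and Ling \cite{ZGSL} observed that many structured models factor as $\A=\U\D\B$. Here $\U$ is a unit-norm tight frame (UTF), $\D$ is random and diagonal, and $\B$ has orthonormal columns and small entries. Their main theorem gives the RIP in this \emph{UDB framework} with $O(s\log^2s\log^2n)$ rows. It leaves three questions.
\begin{enumerate}
\item What is the correct number of measurements for the framework?
\item When does a single random modulation achieve the Gaussian order?
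\item Can modulation with fixed sampling locations be provably more efficient than random subsampling of an orthogonal transform?
\end{enumerate}

This paper answers the first question. At fixed distortion and coherence, the correct order is
\begin{equation}\label{eq:rate}
m_*(s,n)=s\log\frac{en}{s}+s\log(es)\log\log(e^2s).
\end{equation}
It follows that the whole framework achieves the Gaussian order when $\log s\log\log s=O(\log n)$. The answer to the third question is yes. For $s=n^{\theta}$ with $0<\theta<1$, the order \eqref{eq:rate} is $s\log n\log\log n$, while a randomly subsampled Walsh--Hadamard matrix needs order $s\log^2n$ rows \cite{BLLMR}.

\subsection{Organization of the Paper}
Section \ref{sec:review} reviews the known bounds. Section \ref{sec:main} states the main theorem and the matching lower bound, and Section \ref{sec:models} applies them to sensing models. Section \ref{sec:concl} concludes. The proofs are in the Appendices.

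\subsection{Notations and Preliminaries}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\odot$ for the entrywise product. The relation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$. The unitary DFT matrix is $\F$, the normalized Walsh--Hadamard matrix of order $n$ is $\HH_n$, and $\mathbf R_\Omega$ restricts a vector to the index set $\Omega$. A real or complex random variable $\xi$ is $r$-subgaussian if $\Prob(|\xi|>t)\le2e^{-t^2/(2r^2)}$ for all $t>0$.

\subsubsection{Frames and coherence}
A matrix $\U\in\C^{m\times N}$ is a UTF if its columns are unit vectors and $\U\U^*=(N/m)\I$. The coherence $\mu(\B)$ is the largest modulus of an entry of $\B$.

\subsubsection{Restricted isometry constant}
Let $\Sigma_s=\{x\in\C^n:\|x\|\le1,\ \|x\|_0\le s\}$. The restricted isometry constant of $\A$ is
\[
\delta_s=\sup_{x\in\Sigma_s}\big|\|\A x\|^2-\|x\|^2\big|.
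\]

\section{Review of RIP bounds for structured models}\label{sec:review}
In this section the distortion is fixed.

\subsection{Randomly subsampled orthogonal systems}
After the work of Rudelson and Vershynin \cite{RV} and Bourgain \cite{Bou}, Haviv and Regev \cite{HR} showed that $O(s\log^2s\log n)$ random rows of a bounded unitary matrix suffice. Burstein, Iosevich and Krause \cite{BIK} recently obtained $O(s\log(2s)\log(2en/s))$ for flat transforms. This matches the lower bound of B\l asiok et al.\ \cite{BLLMR} for Walsh--Hadamard matrices. These results rely on the random choice of rows and do not cover a general frame $\U$.

\subsection{Modulation and convolution}
The random demodulator was first analyzed with $O(s\log^6n)$ rows \cite{TLDRB}. Krahmer, Mendelson and Rauhut \cite{KMR} proved the bound $O(s\log^2s\log^2n)$ for partial random circulant matrices with an arbitrary sampling set, and their chaos inequality underlies \cite{ZGSL}. To our knowledge, this order has not been improved for arbitrary sampling sets or for the UDB framework.

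More is known when the sampling set is also random. Huang, Pang and Xu \cite{HPX} proved the RIP with $O(s\log^2s\log n)$ rows for bounded generators. Mendelson, Rauhut and Ward \cite{MRW} proved the weaker robust null space property with $O(s\log(en/s))$ rows for $s\lesssim\sqrt{n/\log n}$, and with about $s\log^2s\log\log s\log n$ rows for larger $s$.

\subsection{Other fast constructions}
Nelson, Price and Wootters \cite{NPW} reached $O(s\log n\log^2(s\log n))$ rows by hashing. Ailon and Rauhut \cite{AR} reached $O(s\log n)$ rows with longer products of transforms, for $s$ up to about $\sqrt n$.

\section{Main results}\label{sec:main}
\subsection{Main theorem}
\begin{theorem}\label{thm:main}
Let $\U\in\C^{m\times N}$ be a UTF, let $\B\in\C^{N\times n}$ satisfy $\B^*\B=\I$, and put $K=\sqrt N\mu(\B)$. Let $\D=\diag(\OO\xi)$, where $\OO$ is a fixed unitary matrix and $\xi$ has independent, zero-mean, unit-variance, $r$-subgaussian entries. Let $1\le s\le n$, $\delta\in(0,1)$ and $\lambda=\log(eKs/\delta)$. If
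\begin{equation}\label{eq:main}
m\ge c_1\delta^{-2}K^2s\Big(\log\frac{en}{s}+\lambda\log\frac{e\lambda}{\delta}\Big),
\end{equation}
then $\A=\U\D\B$ satisfies $\delta_s\le\delta$ with probability at least $1-\exp(-c_2\delta^2m/(K^2s))$. The constants $c_1,c_2>0$ depend only on $r$.
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

The setting of \cite{ZGSL} is $\OO=\I$, and the condition there is $m\ge c\,\delta^{-2}K^2s\log^2s\log^2N$ with $s\ge2$. Since $m\le N$, that condition forces $\lambda\lesssim\log N$, so the bracket in \eqref{eq:main} is $O(\log^2N)$. Theorem \ref{thm:main} thus saves at least a factor of order $\log^2s$ for every $\delta$ and $K$. At the earlier value of $m$ it also recovers the earlier failure probability. For fixed $\delta$ and $K$, condition \eqref{eq:main} reads $m\ge Cm_*(s,n)$.

\subsection{Sharpness}
\begin{theorem}\label{thm:lower}
Let $s,m,q$ be powers of two with $2\le s\le m/2$, and let $n=N=mq$. Take $\U=\I_m\otimes\mathbf 1_q^T$, $\B=\HH_n$ and $\D=\diag(\xi)$ with $\xi$ real standard Gaussian. Then
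\begin{equation}\label{eq:lower}
\E\delta_s\gtrsim\sqrt{\frac sm\Big(\log n+\log s\log\frac ms\Big)}.
\end{equation}
If moreover $n$ exceeds an absolute constant and $\Prob(\delta_s\le\delta)\ge1/2$ for some $\delta\in(0,1)$, then
\[
m\gtrsim\delta^{-2}s\Big(\log n+\log s\log\frac{e\log(es)}{\delta}\Big).
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

Hence, for $K=1$ and $1/s\le\delta<1$, condition \eqref{eq:main} is optimal up to the constant. This concerns the framework as a whole, and a particular model may need fewer rows.

\subsection{Method and its sources}
The proof of Theorem \ref{thm:main} has three parts.

First, we approximate the matrices $\U\diag(\B x)$ in operator norm at all dyadic scales, with one relative-entropy budget paying for all scales. A budget of this kind is the central idea of \cite{BIK}, where scalar amplitudes are approximated by mirror descent. Our version for operator norms combines Maurey's sampling method with greedy partitions and interpolation, in the manner of Talagrand \cite{Tal} and van Handel \cite{vH}.

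Second, we use the tightness of $\U$ to place strongly interacting columns in small sets that are cheap to describe. This turns the product $\log s\log n$ into the sum in \eqref{eq:rate}. The construction borrows from the container method \cite{KW} and from matrix multiplicative weights \cite{TRW}.

Third, we show that the errors at different scales add in squares, whereas the inequality of \cite{KMR} adds them linearly. The diagonal structure enters here through Doob's maximal inequality.

\section{Tighter RIP bounds for sensing models}\label{sec:models}
Table \ref{tab} summarizes the consequences.

\begin{table}[h]\centering
\caption{Sufficient order of $m$ for the RIP at fixed distortion}\label{tab}
\begin{tabular}{|l|c|c|}\hline
Sensing model & Previous bound & Theorem \ref{thm:main}\\\hline\hline
Random demodulation & $s\log^2s\log^2n$ \cite{ZGSL} & $m_*(s,n)$\\\hline
Random probing, compressive multiplexing & $s\log^2s\log^2n$ \cite{ZGSL} & $m_*(s,n)$\\\hline
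Partial circulant, arbitrary $\Omega$ & $s\log^2s\log^2n$ \cite{KMR} & $m_*(s,n)$\\\hline
Partial circulant, random $\Omega$ & $s\log^2s\log n$ \cite{HPX} & $m_*(s,n)$\\\hline
Golay-modulated convolution, OFDM scheme & $s\log^2s\log^2n$ \cite{ZGSL} & $m_*(s,n)$\\\hline
\end{tabular}
\end{table}

\subsection{Demodulation and multiple channels}
We use the factorizations found in \cite{ZGSL}. The random demodulator has $K=1$. For random probing and compressive multiplexing, $K^2$ is the number of channels, which is taken to be bounded there and in Table \ref{tab}. The OFDM channel estimator with Golay pilots has $K\le\sqrt2$.

\subsection{Convolution with arbitrary subsamplers}
If $\mathbf C_\xi$ is the circulant matrix generated by $\xi$ and $\boldsymbol\Psi$ is unitary, then
\[
m^{-1/2}\mathbf R_\Omega\mathbf C_\xi\boldsymbol\Psi=\big(\sqrt{n/m}\,\mathbf R_\Omega\F^*\big)\diag(\F\xi)\,(\F\boldsymbol\Psi).
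\]
The first factor is a UTF for every $\Omega$ of size $m$. Taking $\OO=\F$ covers generators with independent entries in the time domain, such as Rademacher vectors. We have $K=1$ for $\boldsymbol\Psi=\I$, and $K\le2$ for the Golay-modulated bases of \cite{ZGSL}.

Partial circulant matrices can be applied in $O(n\log n)$ operations. For $s=n^\theta$ with $1/2<\theta<1$, the fewest rows we know of for an earlier RIP matrix of this speed is $O(s\log^2n)$ \cite{BIK}. Theorem \ref{thm:main} gives $O(s\log n\log\log n)$.

\section{Conclusion}\label{sec:concl}
At fixed distortion and coherence, the number of measurements for the RIP in the UDB framework has order $s\log(n/s)+s\log s\log\log s$. We do not know whether the second term is needed for circulant matrices. We also do not claim that the logarithms in \eqref{eq:main} are optimal for large $K$ or for $\delta<1/s$.

\appendices
\section{Proof of the Main Theorem}\label{app:main}
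\subsection{Normalization and standard tools}
Put $V_x=\U\diag(\B x)$, so that $\A x=V_x\OO\xi$ and $\|V_x\|_F=\|x\|$. Define
\[
\sigma=K\sqrt{2s/m},\qquad L=\log(4mn)+\log(em)\log(e/\sigma),\qquad\eta=\sigma\sqrt L.
\]
We assume $\sigma\le1$ and $\eta\le1$, and deduce both from \eqref{eq:main} at the end. As $K\ge1$, we have $2s\le m$ and $\sigma^{-2}\le m$.

Let $\phi_j$, $j\in\cJ$, be the $4n$ vectors obtained by multiplying the columns of $\sqrt N\B/K$ by $\pm1$ and $\pm\mathrm i$. Then $\|\phi_j\|_\infty\le1$. Set
\[
\U_0=\sqrt{m/N}\,\U,\qquad T_j=\U_0\diag(\phi_j),\qquad\Pi_j=T_j^*T_j,
\]
and $T_q=\sum_jq_jT_j$ for $q\in\R^{\cJ}$. The matrix $\U_0^*$ is an isometry, so $0\preceq\Pi_j\preceq\I$. Since $\B\B^*\preceq\I$ and $\U_0^*\U_0$ has diagonal entries $m/N$, the Schur product theorem gives
\begin{equation}\label{eq:kappa}
\sum_j\Pi_j=\frac{4N}{K^2}(\U_0^*\U_0)\odot\overline{\B\B^*}\preceq\kappa\I,\qquad\kappa=\frac{4m}{K^2}=\frac{8s}{\sigma^2}.
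\end{equation}
Split the real and imaginary parts of $x/\sqrt{2s}$ into positive and negative parts. For $x\in\Sigma_s$ this gives $p=p(x)\in\R_+^{\cJ}$ with
\begin{equation}\label{eq:p}
V_x=\sigma T_p,\qquad\|p\|_0\le2s,\qquad\|p\|^2\le\frac1{2s},\qquad\|p\|_1\le1.
\end{equation}
We write $p(G)=\sum_{j\in G}p_j$ for $G\subset\cJ$.

The vectors $g,g',g_0,g_1,\ldots\in\C^N$ are independent, with independent $N(0,1)$ real and imaginary coordinates. Thus $\re\langle g,v\rangle\sim N(0,\|v\|^2)$. Let $d(a\|b)=a\log(a/b)-a+b\ge0$, which is the relative entropy between Poisson laws of means $a$ and $b$. We use the following known facts.
\begin{itemize}
\item \emph{Gaussian concentration.} If $F$ is an $a$-Lipschitz function of a standard Gaussian vector, then $\Prob(F-\E F>at)\le e^{-t^2/2}$, and $\|F-\E F\|_{L_\theta}\lesssim a\sqrt\theta$ for $\theta\ge1$.
\item \emph{Sudakov--Fernique} \cite[Thm.~2.2.3]{AT}. If Gaussian vectors $X,Y$ have equal means and $\E(X_i-X_j)^2\le\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\max X_i\le\E\max Y_i$.
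\item \emph{Pythagorean inequality} (cf.\ \cite{Csi}). Let $\Phi(q)$ be $\sum_j\tau_jd(q_j\|u_j)$ plus an affine function, with $\tau_j\ge0$ and $u_j>0$. If $q^*$ minimizes $\Phi$ on a convex set $\cK\subset\R_+^{\cJ}$, then first-order optimality gives
\begin{equation}\label{eq:pyth}
\Phi(q)-\Phi(q^*)\ge\textstyle\sum_j\tau_jd(q_j\|q_j^*)\qquad(q\in\cK).
\end{equation}
\item \emph{Fano's inequality.} Suppose $i$ laws have relative entropy at most $H$ with respect to a common law, and a test identifies each with probability at least $3/4$. Then $\frac34\log i\le H+\log2$.
\item \emph{Matrix Laplace bound} \cite[Lemma 3.4]{Tro}. Independent Hermitian random matrices satisfy $\E\tr\exp\sum_jX_j\le\tr\exp\sum_j\log\E e^{X_j}$.
\item \emph{Tail comparison} \cite[Lemma 4.6]{LT}. Let $(a_i)$ and $(b_i)$ be sequences of independent symmetric real variables with $\Prob(|a_i|>t)\le C\Prob(|b_i|>t)$ for all $t>0$, where $C\ge1$. Then for vectors $v_i$ in a normed space and $\theta\ge1$, we have $\E\|\sum a_iv_i\|^\theta\le C^\theta\E\|\sum b_iv_i\|^\theta$.
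\end{itemize}

\subsection{Coded trees}
A \emph{coded tree} $\cA$ on a finite set $\cI$ is a sequence of successively finer partitions $\cA_{-1}=\{\cI\},\cA_0,\cA_1,\ldots$, with a length $b(A)\ge0$ for each cell of level $k\ge0$. We require $\sum e^{-b(A)}\le1$ over the children of each cell. Cells of different levels are regarded as distinct. Write $A_k(\iota)$ for the level-$k$ cell containing $\iota$, and put
\[
\cost(\cA)=1+\max_\iota\sum_{k\ge0}4^{-k}b(A_k(\iota)).
\]
A sequence of functions on $\cI$ is \emph{adapted} if its $k$th term is constant on the cells of $\cA_k$.

\begin{lemma}\label{lem:max}
Suppose each cell $A$ carries a random variable $Z_A\ge0$ with $\Prob(Z_A>t)\le e^{-t^2/2}$. For every random $\iota\in\cI$, however it depends on these variables,
\[
\E\sum_k4^{-k}Z_{A_k(\iota)}^2\lesssim\cost(\cA).
\]
\end{lemma}
\begin{proof}
Let $\bar b(A)$ be the total length of $A$ and its ancestors. Then $\sum_{A\in\cA_k}e^{-\bar b(A)}\le1$ and $\E e^{Z_A^2/4}\le2$. By Jensen's inequality, $\E[Z_{A_k(\iota)}^2/4-\bar b(A_k(\iota))]\le\log2$. Multiply by $4^{-k}$ and sum.
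\end{proof}

Given a map $p:\cI\to\R_+^{\cJ}$, let $\cK_A$ be the convex hull of $\{p(\iota):\iota\in A\}$. In the next lemma $\cJ$ may be any finite set.

\begin{lemma}[Refinement]\label{lem:refine}
Suppose each cell $A$ of level $k\ge0$ of a coded tree $\cA$ carries a seminorm $\|\cdot\|_A$ on $\R^{\cJ}$ and a function $\Phi_A(q)=\sum_j\tau_jd(q_j\|u_j)$, where $\tau_j\ge0$ and $u_j>0$ depend on $A$. Assume the following, with $C_0\ge1$.
\begin{itemize}
\item[(a)] If $A'$ is a child of $A$, then $\Phi_A\le\Phi_{A'}$ and $\|\cdot\|_A\le\sqrt2\|\cdot\|_{A'}$.
\item[(b)] $\Phi_A(p(\iota))\le\Lambda$ for $\iota\in A$.
\item[(c)] Let $A\in\cA_k$, $q\in\cK_A$ and $t\ge4^k$. Let $\nu_j$ be independent Poisson variables with means $t\tau_jq_j$, and put $\hat q_j=\nu_j/(t\tau_j)$, or $\hat q_j=0$ if $\tau_j=0$. Then $\E\|\hat q-q\|_A\le C_0t^{-1/2}$.
\end{itemize}
Then there is a coded tree $\cB$, with $\cB_k$ finer than $\cA_k$ and $\cost(\cB)\lesssim\cost(\cA)+C_0^2\Lambda$, such that $\cK_{B_k(\iota)}$ has diameter at most $2^{-k}$ in $\|\cdot\|_{A_k(\iota)}$ for all $k\ge0$ and $\iota$.
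\end{lemma}
\begin{proof}
Suppose $\cB_{k-1}$ is constructed. Consider a nonempty set $E=B\cap A$ with $B\in\cB_{k-1}$ and $A\in\cA_k$. For $\iota\in E$ put
\[
\varphi(\iota)=\min\{\Phi_A(q):q\in\cK_E,\ \|q-p(\iota)\|_A\le2^{-k}/8\}.
\]
For $i=1,2,\ldots$, choose $\iota_i$ minimizing $\varphi$ among the unassigned points of $E$. The $i$th new cell consists of all unassigned $\iota\in E$ with $\|p(\iota)-p(\iota_i)\|_A\le2^{-k}/2$. Give it length $b(A)+\log(i(i+1))$. This defines a coded tree with the stated diameters.

To bound its cost, fix $\iota$. Let $\psi_k$ be the minimum of $\Phi_{A_k(\iota)}$ on $\cK_{B_k(\iota)}$, with $\psi_{-1}=0$. By (a) and (b), $\psi_k$ is nondecreasing and at most $\Lambda$. By (a), $\cK_{B_{k+6}(\iota)}$ has diameter at most $8\cdot2^{-k-6}=2^{-k}/8$ in $\|\cdot\|_{A_k(\iota)}$. Therefore $\varphi(\iota)\le\psi_{k+6}$ at level $k$.

Suppose $\iota$ falls in the $i$th cell of $E$. Let $q^1,\ldots,q^i$ attain $\varphi(\iota_1),\ldots,\varphi(\iota_i)$, and let $q^*$ minimize $\Phi_A$ on $\cK_E$. The points $q^a$ are more than $2^{-k}/4$ apart. By \eqref{eq:pyth} and the greedy order,
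\[
\textstyle\sum_j\tau_jd(q^a_j\|q_j^*)\le\varphi(\iota)-\Phi_A(q^*)\le\psi_{k+6}-\psi_{k-1}.
\]
Take $t=(32C_0)^24^k$ and draw the Poisson counts from $q^a$. By (c) and Markov's inequality, $\|\hat q-q^a\|_A\le2^{-k}/8$ with probability at least $3/4$. On this event the counts identify $a$. Fano's inequality gives
\[
\log i\lesssim1+C_0^24^k(\psi_{k+6}-\psi_{k-1}).
\]
Multiply by $4^{-k}$ and sum. The differences add up to at most $7\Lambda$.
\end{proof}

\subsection{Operator norm approximation}
\begin{lemma}[Containers]\label{lem:cont}
Let $0<\beta\le1$ and $0<t\le\kappa$. There is a family $\cF(\beta,t)$ of subsets of $\cJ$, each of size at most $8\kappa^2/(\beta^2t)$, with $\log|\cF(\beta,t)|\lesssim\beta^{-1}\log(4mn)$ and the following property. If $|G|\le2s$ and some unit vector $w$ has $\|T_jw\|^2\ge\beta$ for all $j\in G$, then $|G\setminus C|\le t$ for some $C\in\cF(\beta,t)$.
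\end{lemma}
\begin{proof}
Take traces on the sum of the ranges of the $\Pi_j$, which has dimension at most $mn$. Run the following random process from $H=0$. Put
\[
a_j=\frac{\tr(e^H\Pi_j)}{\tr e^H}>0,\qquad C=\Big\{j:a_j\ge\frac{\beta^2t}{8\kappa}\Big\}.
\]
By \eqref{eq:kappa}, $\sum_ja_j\le\kappa$, so $C$ has the required size. With probability $a_j/(2\kappa)$, select $j$, add $b\Pi_j$ to $H$ with $b=\log(\beta/a_j)$, and repeat. With the remaining probability, which is at least $1/2$, stop and output $C$.

Fix $G$ and $w$. Call a run \emph{good} if it selects an element of $G\setminus C$ whenever $|G\setminus C|>t$, and stops otherwise. Each selection in a good run has $e^b>8\kappa/(\beta t)\ge8$, so $b>2$. By the Golden--Thompson inequality and $e^{b\Pi_j}\preceq\I+e^b\Pi_j$, the selection multiplies $\tr e^H$ by at most $1+e^ba_j\le e^\beta$. After $h$ such selections,
\[
\beta\sum_{i\le h}b_i\le\langle w,Hw\rangle\le\log\tr e^H\le\log(mn)+h\beta.
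\]
Thus $\sum b_i\le2\beta^{-1}\log(mn)$, and good runs have bounded length.

Each of these selections has probability $\beta e^{-b}/(2\kappa)\ge e^{-2b}/|G\setminus C|$. The products of the factors $1/|G\setminus C|$ sum to one over all good runs. So a run is good with probability at least $\frac12(mn)^{-4/\beta}$. There are at most $(4n+1)^{2s}$ sets $G$. By the union bound, the outputs of $\lceil5s(mn)^{4/\beta}\log(4n+1)\rceil$ independent runs serve all of them with positive probability.
\end{proof}

The next estimate is in the spirit of the moment bounds of Haagerup and Thorbj\o rnsen \cite{HT}.

\begin{lemma}\label{lem:moment}
Let $C_1,\ldots,C_k$ be disjoint finite sets, let $Z_j\in\C^{m\times N}$, and let $\gamma_j$ be independent standard complex Gaussians. Put $a_l=\|\sum_{j\in C_l}Z_jZ_j^*\|$ and $b_l=\|\sum_{j\in C_l}Z_j^*Z_j\|$. Then $X=\sum_l\sum_{j\in C_l}\gamma_jZ_j$ satisfies
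\[
\E\|X\|^2\lesssim\sum_{l=1}^k\Big(1+\frac{\log(em)}l\Big)(a_l+e^{l/2}b_l).
\]
\end{lemma}
\begin{proof}
For an integer $h\ge1$, Gaussian integration by parts gives
\[
\E\tr(XX^*)^{h+1}=\sum_j\sum_{i=0}^h\E\tr\big[Z_j(X^*X)^iZ_j^*(XX^*)^{h-i}\big].
\]
Let $(y_\alpha,v_\alpha)$ and $(z_\beta,w_\beta)$ be orthonormal eigensystems of $XX^*$ and $X^*X$. The traces with $j\in C_l$ sum to $\sum_{\alpha,\beta}c_{\alpha\beta}y_\alpha^{h-i}z_\beta^i$, where $c_{\alpha\beta}=\sum_{j\in C_l}|\langle v_\alpha,Z_jw_\beta\rangle|^2$. We have $\sum_\beta c_{\alpha\beta}\le a_l$, $\sum_\alpha c_{\alpha\beta}\le b_l$, and
\[
y^{h-i}z^i\le e^{-li/(2h)}(y^h+e^{l/2}z^h)\qquad(y,z\ge0).
\]
Summing the geometric series in $i$ yields
\[
\E\tr(XX^*)^{h+1}\le\sum_l(1+2h/l)(a_l+e^{l/2}b_l)\,\E\tr(XX^*)^h.
\]
Start from $\E\tr XX^*\le m\sum_la_l$, iterate up to the power $\lceil\log(em)\rceil$, and take the root.
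\end{proof}

\begin{prop}\label{prop:tree}
Every finite $\cI\subset\Sigma_s$ has a coded tree of cost $O(L)$ such that $\|T_{p(x)}-T_{p(x')}\|\le2^{-k}$ whenever $x,x'$ share a cell of level $k\ge0$.
\end{prop}
\begin{proof}
\emph{Step 1: a preliminary tree.} For $p=p(x)$ we record containers in stages $k=1,2,\ldots$. An index is \emph{free} if it lies in no container recorded so far. At stage $k$ put $\alpha=4^{-k}$ and $t=s\alpha^2/2$. Suppose there are a unit vector $w$ and $\beta=2^{-i}$, with $i\ge0$ an integer, such that
\[
G=\{j\text{ free}:p_j>0,\ \|T_jw\|^2\ge\beta\}\quad\text{satisfies}\quad p(G)>\alpha/\beta.
\]
Then record $i$ and a set $C\in\cF(\beta,t)$ with $|G\setminus C|\le t$. Repeat until no such $w,\beta$ exist.

By \eqref{eq:p}, $p(G\setminus C)\le\sqrt{t/(2s)}=\alpha/2$. So each record removes free mass at least $\alpha/(2\beta)$, and stage $k$ has at most $2/\alpha$ records. Each has $\beta>\alpha$. The set $C_k$ of indices that cease to be free in stage $k$ therefore satisfies
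\[
|C_k|\le n_k:=2^{11+10k}s\sigma^{-4}.
\]

Let $\cA_k$ group the points with the same records up to stage $k$, stage $0$ being empty. The length of a cell is $\log2$ plus $\log(2^{i+2}|\cF(2^{-i},t)|)$ for each record of its stage. The weights $1/(2^{i+2}|\cF(2^{-i},t)|)$ of all possible records sum to $1/2$, so this is a coded tree. The length of a record, multiplied by $\alpha$, is $O(\log(4mn))$ times the mass it removes. Hence $\cost(\cA)\lesssim\log(4mn)$.

Let $p^{>k}$ be the part of $p$ that is free after stage $k$. For unit $w$ and $0<y\le1$, the stopping rule gives $p^{>k}(\{j:\|T_jw\|\ge y\})\le\min\{1,2\alpha/y^2\}$. Integrating in $y$ gives $\sum_jp_j^{>k}\|T_jw\|\le3\cdot2^{-k}$. Consequently, for all $k\ge0$,
\begin{equation}\label{eq:free}
\|T_{p^{>k}}\|\le3\cdot2^{-k},\qquad\Big\|\sum_jp_j^{>k}\Pi_j\Big\|\le3\cdot2^{-k}.
\end{equation}

\emph{Step 2: refinement.} A cell $A\in\cA_k$ determines $C_1,\ldots,C_k$. For $j\in C_l$ with $l\le k$, set
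\[
\tau_j=\tau^{(l)}=1+\frac{\log(em)}l,\qquad u_j=\max\Big\{\frac1{4n},\frac{2^{-l}}{n_l}\Big\}.
\]
For the other indices set $\tau_j=0$ and $u_j=1/(4n)$. Define
\[
\|q\|_A=\max_{0\le l\le k}\Big\|\sum_{j\in C_1\cup\dots\cup C_l}q_jT_j\Big\|.
\]
Condition (a) of Lemma \ref{lem:refine} is immediate. For (b), use $\log(2sp_j)\le2sp_j$ to get
\[
d(p_j\|u_j)\le2sp_j^2+u_j+p_j\log\frac1{2su_j}.
\]
The first two terms sum to at most $3$, and $\tau_j\le2\log(em)$. For $j\in C_l$, the logarithm is at most $\min\{\log(4n),\log(2^{10+11l}\sigma^{-4})\}$, and the product of this minimum with $\tau^{(l)}$ is $O(L)$. So (b) holds with $\Lambda\lesssim L$.

For (c), fix $q\in\cK_A$ and $t\ge4^k$. By convexity and \eqref{eq:free}, $\|q\|_1\le1$ and $\|\sum_{j\in C_l}q_j\Pi_j\|\le6\cdot2^{-l}$. Let $\nu'$ be an independent copy of $\nu$, and put $v_j=(\nu_j+\nu_j')/(t\tau_j)$ for $j\in C_1\cup\dots\cup C_k$. Sums below run over these indices. Given $\nu_j+\nu_j'$, the difference $\nu_j-\nu_j'$ is a sum of that many independent signs. Symmetrization, L\'evy's maximal inequality, and comparison of signs with Gaussians give
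\[
\E\|\hat q-q\|_A\le2\E\Big\|\sum_j\frac{\nu_j-\nu_j'}{t\tau_j}T_j\Big\|\lesssim t^{-1/2}\E\Big\|\sum_j\gamma_j\sqrt{v_j/\tau_j}\,T_j\Big\|.
\]
Apply Lemma \ref{lem:moment} conditionally on $v$. Since $\E\sum_jv_j\le2$, we obtain
\begin{equation}\label{eq:c}
t\,(\E\|\hat q-q\|_A)^2\lesssim1+\sum_{l\le k}e^{l/2}\,\E\Big\|\sum_{j\in C_l}v_j\Pi_j\Big\|.
\end{equation}
Now $\log\E e^{(\nu_j+\nu_j')\Pi_j}=2t\tau_jq_j(e^{\Pi_j}-\I)\preceq4t\tau_jq_j\Pi_j$. The matrices with $j\in C_l$ act on a space of dimension at most $mn_l$, and $\log(mn_l)\lesssim l\tau^{(l)}$. By the matrix Laplace bound,
\[
\E\Big\|\sum_{j\in C_l}v_j\Pi_j\Big\|\le24\cdot2^{-l}+\frac{\log(mn_l)}{t\tau^{(l)}}\lesssim2^{-l}+l4^{-k}\lesssim2^{-l}.
\]
As $e^{1/2}<2$, the right side of \eqref{eq:c} is bounded. Thus (c) holds with an absolute $C_0$.

Lemma \ref{lem:refine} gives a tree of cost $O(L)$. By \eqref{eq:free}, the matrices $T_p$ in one of its level-$k$ cells differ by at most $7\cdot2^{-k}$. Shift the levels by three, merging the first four and adding their lengths. This multiplies the cost by at most $64$.
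\end{proof}

\subsection{Summation over scales}
\begin{lemma}\label{lem:key}
Let $\cA$ be a coded tree on a finite set $\cI$, and let $\Lambda\ge\max\{\cost(\cA),\log(4n+1)\}$. Let each $\iota\in\cI$ carry $p\in\R_+^{\cJ}$ with $\|p\|_1\le1$, and a vector $h\in\C^m$. For $0\le k\le M$ let $h_k\in\C^m$ and $Y_k\in\C^{m\times N}$ be adapted, with $\|T_p-Y_k\|\le3\cdot2^{-k}$ and $Y_M=T_p$. Put $Y_{-1}=0$ and $\Delta_k=Y_k-Y_{k-1}$. Then for every random $\iota$, however it depends on $g$,
\[
\E\sum_{k=0}^M\re\langle\Delta_kg,h_k\rangle\lesssim\sqrt\Lambda\Big(\E\|h\|^2+\sum_{k=0}^M4^k\E\|\Delta_k^*(h-h_k)\|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a martingale.} Discard the points of probability zero and put $\tilde h_k=\E[h\mid A_k(\iota)]$, with $\tilde h_{-1}=0$. From now on these are fixed adapted functions on $\cI$. The vectors $\Delta_k^*(h_k-\tilde h_k)$ are adapted, and $\E\|\Delta_k^*(h_k-\tilde h_k)\|^2\le\E\|\Delta_k^*(h_k-h)\|^2$. By Lemma \ref{lem:max} and Cauchy--Schwarz, $\E\sum_k\re\langle g,\Delta_k^*(h_k-\tilde h_k)\rangle$ obeys the claimed bound.

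Put $d_k=\tilde h_k-\tilde h_{k-1}$ and
\[
v(\iota)=\sum_{k=0}^M\Delta_k^*\tilde h_k=\sum_{k=0}^M(T_p-Y_{k-1})^*d_k.
\]
By homogeneity, it remains to prove $\E\re\langle g,v(\iota)\rangle\lesssim\sqrt\Lambda$ when $\E\|h\|^2=1$.

\emph{Step 2: increasing weights.} Define adapted vectors $e_k\in\R_+^N$ by
\[
\sum_{l\le k}e_l(i)^2=\max_{l\le k}|(\U_0^*\tilde h_l)(i)|^2\qquad(1\le i\le N).
\]
Put $\cE(\iota)=\sum_{k\le M}(\|d_k\|^2+\|e_k\|^2)$. Orthogonality of martingale differences and Doob's $L_2$ inequality in each coordinate give $\E\cE(\iota)\le1+4=5$. With $f_q=\sum_jq_j\overline{\phi_j}$ we have $T_q^*z=f_q\odot\U_0^*z$. Hence
\begin{equation}\label{eq:dom}
\|T_q^*\tilde h_k\|^2\le\sum_{l\le k}\|f_q\odot e_l\|^2.
\end{equation}

Adjoin one index with $\phi_j=0$, so that each $p$ becomes a probability vector. Let $u$ be uniform on the $4n+1$ indices, and let $D(\cdot\|\cdot)$ denote relative entropy. Apply Lemma \ref{lem:refine} with $\tau_j=1$, this $u$, and
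\[
\|q\|_{A_k(\iota)}^2=\sum_{l\le k,\ e_l\ne0}2^{l-k}\frac{\|f_q\odot e_l\|^2}{\|e_l\|^2}.
\]
Condition (a) is clear, and (b) holds because $D(p\|u)\le\log(4n+1)$. These are Hilbert seminorms in which each coordinate vector has squared norm at most $2$. So $\E\|\hat q-q\|_A^2\le2/t$, which gives (c). We obtain a finer tree $\cB$ of cost $O(\Lambda)$ with
\begin{equation}\label{eq:lip}
\|f_{q-q'}\odot e_k\|\le2^{-k}\|e_k\|\qquad(q,q'\in\cK_B,\ B\in\cB_k).
\end{equation}

\emph{Step 3: a comparison process.} For each cell $B$ fix a point $c_B\in\cK_B$ and an independent $N(0,1)$ variable $\gamma_B$. Put $\epsilon_k=\sum_{l=k}^M2^{k-l}\|d_l\|$, so that $\sum_k\epsilon_k^2\le4\cE$. Define
\[
G_\iota=\sum_{k=0}^M\re\langle g_k,f_{p-c_{B_k(\iota)}}\odot e_k\rangle+6\sum_{k=0}^M2^{-k}\epsilon_k\gamma_{B_k(\iota)}.
\]
Let $k$ be the first level of $\cB$ that separates two given points $\iota,\iota'$, with $k=M+1$ if no level up to $M$ does. The terms of $v(\iota)-v(\iota')$ below level $k$ add up to $T_{p-p'}^*\tilde h_{k-1}$. By \eqref{eq:dom} and $\|T_p-Y_{l-1}\|\le6\cdot2^{-l}$,
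\[
\|v(\iota)-v(\iota')\|\le\Big(\sum_{l<k}\|f_{p-p'}\odot e_l\|^2\Big)^{1/2}+6\cdot2^{-k}(\epsilon_k+\epsilon_k').
\]
Thus $\|v(\iota)-v(\iota')\|^2\le3\E(G_\iota-G_{\iota'})^2$. The Sudakov--Fernique inequality, with means $-\sqrt\Lambda\,\cE$, gives
\begin{equation}\label{eq:SF}
\E\re\langle g,v(\iota)\rangle\le5\sqrt\Lambda+\E\max_{\omega\in\cI}\big[\sqrt3\,G_\omega-\sqrt\Lambda\,\cE(\omega)\big].
\end{equation}

\emph{Step 4: the bound for $G$.} Fix $\beta>0$. For $B\in\cB_k$ with ancestors $B_0,\ldots,B_k=B$, put
\[
\Psi_B=\max_{q\in\cK_B}\Big[\sum_{l=0}^k\re\langle g_l,f_{q-c_{B_l}}\odot e_l\rangle-\frac{D(q\|u)}\beta\Big].
\]
At the root the sum is empty, so $\Psi\le0$ there. Let $q^*$ be the maximizer for the parent $B^-$ of $B$. It depends only on $g_0,\ldots,g_{k-1}$. By \eqref{eq:pyth},
\[
\Psi_B-\Psi_{B^-}\le S_B:=\max_{q\in\cK_B}\Big[\re\langle g_k,f_{q-c_B}\odot e_k\rangle-\frac{D(q\|q^*)}\beta\Big].
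\]
Condition on $g_0,\ldots,g_{k-1}$. The variables $\zeta_j=\re\langle g_k,\overline{\phi_j}\odot e_k\rangle$ are centered Gaussians of variance at most $\|e_k\|^2$, and the term with $c_B$ has mean zero. Maximizing over all probability vectors and using Jensen's inequality gives
\[
\E_{g_k}S_B\le\frac1\beta\E_{g_k}\log\sum_jq_j^*e^{\beta\zeta_j}\le\frac\beta2\|e_k\|^2.
\]
By \eqref{eq:lip}, $S_B$ is $2^{-k}\|e_k\|$-Lipschitz in $g_k$. Therefore $S_B\le\frac\beta2\|e_k\|^2+2^{-k}\|e_k\|Z_B$, with $Z_B$ as in Lemma \ref{lem:max}.

The first sum in $G_\omega$ is at most $\Psi_{B_M(\omega)}+\Lambda/\beta$. Telescoping along the branch of $\omega$ gives
\[
G_\omega\le\frac\Lambda\beta+\frac\beta2\cE(\omega)+\sum_{k=0}^M2^{-k}\big(\|e_k\|Z_{B_k(\omega)}+6\epsilon_k(\gamma_{B_k(\omega)})_+\big).
\]
Let $\omega$ be the maximizer in \eqref{eq:SF}, which does not depend on $\beta$, and put $y^2=\E\cE(\omega)$. By Lemma \ref{lem:max} and Cauchy--Schwarz, $\E G_\omega\le\Lambda/\beta+\beta y^2/2+Cy\sqrt\Lambda$. Optimizing $\beta$ gives $\E G_\omega\lesssim y\sqrt\Lambda$. The last term of \eqref{eq:SF} is thus at most $\sqrt\Lambda(C'y-y^2)\lesssim\sqrt\Lambda$.
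\end{proof}

\subsection{The decoupled Gaussian chaos}
\begin{prop}\label{prop:gauss}
We have $\E\sup_{x\in\Sigma_s}\|V_xg\|\lesssim1$ and $\E\sup_{x\in\Sigma_s}|\langle V_xg,V_xg'\rangle|\lesssim\eta$.
\end{prop}
\begin{proof}
By monotone convergence it suffices to treat a finite set $\cI\subset\Sigma_s$ containing $0$. Take the tree $\cA$ of Proposition \ref{prop:tree}. In each level-$k$ cell choose one matrix $T_p$, and let $Y_k$ be its truncation to the singular values exceeding $2\cdot2^{-k}$. Then $\|T_p-Y_k\|\le3\cdot2^{-k}$ throughout the cell. As $\cI$ is finite, there is an $M$ with $Y_M=T_p$ for all $x\in\cI$.

Put $\Delta_k=Y_k-Y_{k-1}$ for $0\le k\le M$, with $Y_{-1}=0$, and put $\Delta_k=0$ for $k>M$. Let $Q_k$ be the orthogonal projection onto the sum of the ranges of $Y_0,\ldots,Y_k$, with $Q_k=0$ for $k<0$. Let $r_k$ be its rank and $P_k=Q_k-Q_{k-1}$. By Weyl's inequality, the rank of $Y_k$ is at most the number of singular values of $T_p$ above $2^{-k}$, for every $x$ in the cell. Since $\|T_p\|_F\le1/\sigma$, we obtain
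\begin{equation}\label{eq:rank}
\Delta_k=Q_k\Delta_k,\qquad\|\Delta_k\|\le9\cdot2^{-k},\qquad\sum_k4^{-k}r_k\le2\sigma^{-2}.
\end{equation}
Choose the integer $\ell\ge1$ with $2^{-\ell}<\eta\le2^{1-\ell}$. Then $\ell\eta\le1$ and $4^{-\ell}\sigma^{-2}\le L$. Split $T_p=R+W$, where
\[
R=\sum_kQ_{k-\ell}\Delta_k,\qquad W=\sum_kW_k,\qquad W_k=(\I-Q_{k-\ell})\Delta_k.
\]

\emph{Step 1: the part $R$.} For $A\in\cA_k$ with $k\le M$, take a $\frac12$-net of the unit sphere of the range of $P_k$, of size at most $5^{2r_k}$. Let $\mathcal N_A$ consist of $0$ and the net points scaled by multiples of $2^{-k-3}$ in $[0,1]$. Then $\log|\mathcal N_A|\lesssim r_k+k+1$.

Consider all pairs $(x,z)$ with $z=\sum_{k\le M}z_k$, $z_k\in\mathcal N_{A_k(x)}$ and $\|z\|\le1$. Rounding the component norms down shows that every unit vector in the range of $Q_M$ is within $\frac12+(\sum_k4^{-k-3})^{1/2}\le\frac34$ of such a $z$. Hence
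\[
\max_x\|Rg\|\le4\max_{(x,z)}\sum_k\re\langle\Delta_kg,Q_{k-\ell}z\rangle.
\]
Partition the pairs at level $k$ according to $A_k(x)$ and the $z_i$ with $i\le k-\ell$. For $\ell\le k\le M+\ell$, add $\log|\mathcal N_{A_{k-\ell}(x)}|$ to the length. By \eqref{eq:rank}, this tree has cost $O(L+4^{-\ell}\sigma^{-2})=O(L)$.

Apply Lemma \ref{lem:key} to the maximizing pair, with $h=z$ and $h_k=Q_{k-\ell}z$. Here
\[
\sum_k4^k\|\Delta_k^*(h-h_k)\|^2\le81\sum_k\|(Q_k-Q_{k-\ell})z\|^2\le81\ell,
\]
so $\E\max_x\|Rg\|\lesssim\sqrt{\ell L}$. Since $\|R\|\le18$, Gaussian concentration gives
\begin{equation}\label{eq:R}
\E\max_x\|Rg\|^2\lesssim\ell L.
\end{equation}

\emph{Step 2: the part $W$.} We have $W=\sum_{i=0}^{\ell-1}\sum_kP_k\Delta_{k+i}$, and the $P_k$ are mutually orthogonal. Therefore
\[
\|Wg\|\le\Xi_x(g):=\sum_{i=0}^{\ell-1}\Big(\sum_k\|Q_k\Delta_{k+i}g\|^2\Big)^{1/2}.
\]
For fixed $i$, Gaussian concentration gives $\|Q_k\Delta_{k+i}g\|\le9\cdot2^{-k-i}(\sqrt{2r_k}+Z_{A_{k+i}(x)})$, with variables $Z_A$ as in Lemma \ref{lem:max}. That lemma and \eqref{eq:rank} imply
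\begin{equation}\label{eq:W}
\big(\E\max_x\Xi_x(g)^2\big)^{1/2}\lesssim\sum_{i=0}^{\ell-1}\big(2^{-i}\sigma^{-1}+\sqrt L\big)\le\frac{2+\ell\eta}\sigma\le\frac3\sigma.
\end{equation}
As $V_x=\sigma(R+W)$, the first assertion follows from \eqref{eq:R} and \eqref{eq:W}.

\emph{Step 3: the bilinear form.} The ranges of $Q_{k-\ell}\Delta_k$ and $W_l$ are orthogonal for $l\ge k$. Hence
\[
\langle T_pg,T_pg'\rangle=\langle Rg,Rg'\rangle+\sum_k\Big\langle\Delta_kg,\sum_{l\le k}W_lg'\Big\rangle+\sum_k\Big\langle\sum_{l<k}W_lg,\Delta_kg'\Big\rangle.
\]
For the middle term, condition on $g'$. Apply Lemma \ref{lem:key} to the $x$ that maximizes its real part, with $h=Wg'$ and $h_k=\sum_{l\le k}W_lg'$. The projections $Q_k$ commute, and $Q_kW_{k+i}=0$ for $i\ge\ell$. Thus
\[
2^k\|\Delta_k^*(h-h_k)\|\le9\|Q_k(h-h_k)\|\le9\sum_{i=0}^{\ell-1}\|Q_k\Delta_{k+i}g'\|.
\]
By Minkowski's inequality, the lemma bounds the conditional expectation by $C\sqrt L\max_x\Xi_x(g')$. The last display also holds for $h_k=\sum_{l<k}W_lg'$, so the same argument with $g$ and $g'$ exchanged treats the third term. Using \eqref{eq:R} and \eqref{eq:W},
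\[
\E\max_x\re\langle V_xg,V_xg'\rangle\lesssim\sigma^2(\ell L+\sqrt L/\sigma)=\ell\eta^2+\eta\le2\eta.
\]
The maximum is nonnegative because $0\in\cI$. Replacing $g$ by $-g$ and $\pm\mathrm ig$ and adding the four bounds controls the modulus.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
\emph{Parameters.} Put $y=\delta^2m/(K^2s)$, so that $\sigma^2=2\delta^2/y$ and $y\ge c_1\lambda$. We have $\log(em)\le2\lambda+\log y$, $\log(e/\sigma)\le\log(e/\delta)+\log y$ and $\log n\le\log(en/s)+\lambda$. Therefore
\[
L\lesssim\log(en/s)+\lambda\log(e/\delta)+\lambda\log y+\log^2y.
\]
Also $\lambda\log y\le\lambda\log\lambda+\sqrt{\lambda y}$ and $\log^2y\lesssim\sqrt y$. By \eqref{eq:main}, $L\lesssim y/\sqrt{c_1}$, and so $\eta^2\lesssim\delta^2/\sqrt{c_1}$. In particular $\sigma,\eta\le1$ when $c_1$ is large.

\emph{Decoupling.} This reduction follows \cite{KMR}. Put $M_x=\OO^*V_x^*V_x\OO$ and $\mathcal Z(a,b)=\sup_{x\in\Sigma_s}|a^*M_xb|$. Then $\delta_s=\sup_x|\xi^*M_x\xi-\tr M_x|$. Fix $\theta\ge1$. Let $\xi'$ be an independent copy of $\xi$, and let $\gamma,\gamma'$ be independent real standard Gaussian vectors.

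The off-diagonal part of $\xi^*M_x\xi$ is four times the average of $\sum_{i\in S,j\notin S}(M_x)_{ij}\bar\xi_i\xi_j$ over all index sets $S$. For fixed $S$ we may replace $\xi_j$ by $\xi_j'$, which gives a conditional expectation of $\xi^*M_x\xi'$. So the supremum of this part has $L_\theta$ norm at most $4\|\mathcal Z(\xi,\xi')\|_{L_\theta}$. Split $\xi$ and $\xi'$ into real and imaginary parts, symmetrize, and apply tail comparison in each argument. This gives the bound $C_r\|\mathcal Z(\gamma,\gamma')\|_{L_\theta}$.

The diagonal part is $\sum_i(M_x)_{ii}(|\xi_i|^2-1)$. Since $\Prob(|\xi_i|^2>t)\lesssim\Prob(4r^2|\gamma_i\gamma_i'|>t)$, symmetrization and tail comparison replace it by $C_r\sum_i(M_x)_{ii}\gamma_i\gamma_i'$. The last sum is the average of $(\varepsilon\odot\gamma)^*M_x(\varepsilon\odot\gamma')$ over sign vectors $\varepsilon$, so the same bound applies.

Finally, realize $\gamma,\gamma'$ as the real parts of $g,g'$, and use Jensen's inequality and the unitary invariance of $g$. We conclude that
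\[
\|\delta_s\|_{L_\theta}\le C_r\|Z\|_{L_\theta},\qquad Z=\sup_{x\in\Sigma_s}|\langle V_xg,V_xg'\rangle|.
\]

\emph{Tails.} By \eqref{eq:p}, $\|V_x\|\le\sigma$. So $S(g)=\sup_x\|V_xg\|$ is $\sigma$-Lipschitz, and $\|S\|_{L_\theta}\lesssim1+\sigma\sqrt\theta$ by Proposition \ref{prop:gauss}. Given $g'$, the variable $Z$ is $\sigma S(g')$-Lipschitz in $g$. Moreover $\E_gZ$ is $\sigma\E S$-Lipschitz in $g'$. Two applications of Gaussian concentration and Proposition \ref{prop:gauss} give
\[
\|\delta_s\|_{L_\theta}\le C_r'(\eta+\sigma\sqrt\theta+\sigma^2\theta).
\]
Take $\theta=c_2y$, so that $\sigma^2\theta=2c_2\delta^2$. Choose $c_2$ small and then $c_1$ large, depending only on $r$. Then $\theta\ge1$ and $\|\delta_s\|_{L_\theta}\le\delta/e$. Markov's inequality gives $\Prob(\delta_s>\delta)\le e^{-\theta}$.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
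Write $\HH_n=\HH_m\otimes\HH_q$ and index the columns by pairs $(a,b)$. By orthogonal invariance,
\[
\A_{t,(a,b)}=(\HH_m)_{ta}\,\gamma_{tb},
\]
where the $\gamma_{tb}$ are independent $N(0,1)$ variables.

\emph{The columns with $b=0$.} We test on subspaces, as in \cite{BLLMR}. Let $m=2^d$ and $s=2^k$. There are at least $2^{k(d-k)}$ subspaces $E\subset\mathbb F_2^d$ of size $w=m/s$, and any two have symmetric difference of size at least $w$. The normalized indicator of $E^\perp$ is $s$-sparse, and $\HH_m$ maps it to $w^{-1/2}\mathbf 1_E$. Hence
\[
\delta_s\ge\frac1w\max_E\Big|\sum_{t\in E}(\gamma_{t0}^2-1)\Big|.
\]
For independent standard Gaussians, $\gamma^2-\gamma'^2$ has the law of $2\gamma|\gamma'|$. Subtract an independent copy, average over the factors $|\gamma'|$ by Jensen's inequality, and apply Sudakov's minoration. This gives
\[
\E\delta_s\gtrsim\frac1w\E\max_E\sum_{t\in E}\gamma_{t0}\gtrsim\sqrt{\frac{k(d-k)}w}\gtrsim\sqrt{\frac sm\log s\log\frac ms}.
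\]

\emph{The columns with $a=0$.} These are independent $N(0,\I/m)$ vectors $v_0,\ldots,v_{q-1}$. Suppose $q\ge2s$, and choose $s-1$ disjoint groups of $q/s$ nonzero indices. From each group select the index $b$ that maximizes $\langle v_0,v_b\rangle$. By polarization, $\delta_s$ is at least $(s-1)^{-1/2}$ times the sum of these maxima. Conditioning on $v_0$ gives $\E\delta_s\gtrsim\sqrt{(s/m)\log(q/s)}$.

Since $\log n=\log(q/s)+2\log s+\log(m/s)$, the two estimates imply \eqref{eq:lower}. When $q\le s$ the first one suffices.

\emph{From expectation to probability.} Let $Y$ be the maximum of $|\|\A x\|-1|$ over $s$-sparse unit vectors. It is $\sqrt{s/m}$-Lipschitz in $\xi$, and $Y\le\delta_s\le2Y+Y^2$. If $\Prob(\delta_s\le\delta)\ge1/2$, concentration gives $\|Y\|_{L_2}\lesssim\delta+\sqrt{s/m}$, and so $\E\delta_s\lesssim\delta+\sqrt{s/m}$. For large $n$, \eqref{eq:lower} absorbs the last term, leaving
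\[
m/s\gtrsim\delta^{-2}\big(\log n+\log s\log(m/s)\big).
\]
In particular $m/s\gtrsim\delta^{-1}\log(es)$. As $m/s\ge2$, it follows that $\log(m/s)\gtrsim\log(e\log(es)/\delta)$. Substituting this in the last display completes the proof.
\end{proof}

\end{document}
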